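\documentclass[11pt]{article}
\usepackage[a4paper, total={6.1in, 8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\ct}{ct}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\title{The $\bar\nu$-invariants of Joyce's compact $G_2$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the integer-valued invariant $\bar\nu$ of Crowley, Goette and Nordstr\"om for Joyce's resolutions of flat orbifolds $T^7/\Gamma$, assuming only that no subgroup of $\Gamma$ has an isolated fixed point. The singular strata may intersect and may have monodromy. The answer is the corresponding invariant of the orbifold, corrected by twisted $\eta$-invariants of the strata and a Maslov index. In particular, we lift a formula of Scaduto from $\Z/48$ to $\Z$ and compute $\bar\nu$ for all examples in Joyce's original papers.
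\end{abstract}

\section{Introduction}

A $G_2$-structure $\phi$ on a closed 7-manifold $M$ has a homotopy invariant $\nu(M,\phi)\in\Z/48$, defined by Crowley and Nordstr\"om \cite{cn}. For torsion-free $\phi$, Crowley, Goette and Nordstr\"om \cite{cgn} refined it to an integer $\bar\nu$, with
\[
\bar\nu(M,\phi)=3\eta(B_M)-24\eta(D_M),\qquad \nu\equiv\bar\nu+24(1+b_1(M))\mod 48.
\]
The operators are the odd signature operator $B_M$ and the spin Dirac operator $D_M$. The integer $\bar\nu$ is locally constant on the moduli space, and it separates components which $\nu$ does not.

The invariant $\bar\nu$ has been computed for twisted and extra-twisted connected sums \cite{cgn,gnz}. The problem of computing it for the generalized Kummer construction \cite{joyce-g2,joyce-book}, which resolves a flat orbifold $\cO=T^7/\Gamma$, is raised in \cite{cgn} after Question 6. Scaduto \cite[Theorem 1.2]{scaduto} proved
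\begin{equation}\label{eq:scaduto}
\nu(M,\phi)\equiv 3\eta(B_\cO)-24\eta(D_\cO)+24(1+b_1(\cO))\mod 48
\end{equation}
when every component of the singular set is modelled on $T^3\times\C^2/G$. He also treated some other disjoint singularities having an orientation-reversing symmetry, in general modulo 24. An analytic approach through cone-edge degenerations appears in Fornasin's thesis \cite{fornasin}. We know that work only through \cite{cgn,scaduto}, and it may overlap with ours when the strata are disjoint. For related analysis of Dirac operators on resolutions, see \cite{majewski}.

Here we compute the integer $\bar\nu$ under the following assumption.

\begin{hypothesis}\label{hyp}
No subgroup of $\Gamma$ has an isolated fixed point in $T^7$.
\end{hypothesis}

\noindent Equivalently, the components $F_i$, $i\in I$, of the fixed sets of non-trivial subgroups are all circles or 3-tori. This is the general setting described in \cite[Section 2]{scaduto} before any restrictions are imposed. To resolve $\cO$ one chooses an ALE or Quasi-ALE space $X_i$ transverse to each $F_i$. A finite group $B_i$, the monodromy of the stratum, acts on both $F_i$ and $X_i$. The spaces $X_i$ are glued in at a small scale $t$.

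\begin{theorem}\label{thm:main}
Suppose $\cO=T^7/\Gamma$ satisfies Hypothesis \ref{hyp}, and let $(M,\tilde\phi^t)$ be the torsion-free $G_2$-manifold given by Joyce's construction for any choice of resolution data. For all sufficiently small $t$,
\begin{equation}\label{eq:main}
\bar\nu(M,\tilde\phi^t)=3\eta(B_\cO)-24\eta(D_\cO)+3\sum_{[i]\in I/\Gamma}e(F_i,X_i)+3\tau.
\end{equation}
\end{theorem}

\noindent The new terms are defined in Section \ref{sec:sign}. The first is the finite sum
\[
e(F_i,X_i)=\frac1{|B_i|}\sum_{b\in B_i}\eta_b(F_i)\,\sigma(b,X_i),
\]
where $\eta_b(F_i)$ is an elementary equivariant $\eta$-invariant of the flat torus $F_i$, and $\sigma(b,X_i)$ is an equivariant signature. The integer $\tau$ is the Maslov index of three cohomologically defined Lagrangians. It vanishes if every six-dimensional $X_i$ is ALE or is a crepant resolution. We obtain the following applications.
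\begin{itemize}
\item Under either hypothesis of \cite{scaduto} the new terms vanish, and $\bar\nu=3\eta(B_\cO)-24\eta(D_\cO)$ in $\Z$. We compute $\bar\nu$, and hence $\nu$, for all of the examples in \cite{joyce-g2}.
\item If the linear parts of all elements of $\Gamma$ have order at most two, then $\bar\nu=0$ for every resolution, whether or not the strata intersect.
\item The congruence \eqref{eq:scaduto} does not extend to general singular sets. We give a Joyce manifold with holonomy $G_2$ and $\bar\nu=12$ whose orbifold contributes only $8$.
\item The invariant can depend on the resolution and need not be divisible by $3$. An orbifold with $b_1=1$ has resolutions with $\bar\nu=22$ and with $\bar\nu=16$.
\end{itemize}
We do not treat isolated fixed points, and we do not know an example with $\tau\neq0$.

We take from \cite{scaduto} the idea of using metrics which locally split off a flat factor. For such metrics we compute $\eta(B_M)$ by cutting and pasting, after a surgery that separates the intersecting strata. The resulting terms resemble those of Dai's adiabatic limit formula \cite{dai}. For the Dirac operator we use finite propagation speed, as in \cite{cgt}, to write the $\eta$-invariant as a rapidly convergent sum which passes to the limit $t\to0$. It remains to control the spectral flow to the torsion-free structure. For this we use auxiliary operators, built from the closed 4-form, whose kernels have constant dimension.

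\section{The singular set and its resolution}\label{sec:setup}

Let the finite group $\Gamma$ act effectively on $T^7$, preserving a flat $G_2$-structure $\phi_0$. Our orientation conventions are those of \cite{scaduto}, and cohomology has real coefficients. Let $A_i\subset\Gamma_i$ be the pointwise and setwise stabilizers of $F_i$, and put $B_i=\Gamma_i/A_i$. Write $V_i\subset\R^7$ for the tangent space of $F_i$, and $W_i=V_i^\perp$.

Since $V_i$ is closed under the cross product, Hypothesis \ref{hyp} gives $I=I_1\sqcup I_3$, according to the dimension of $F_i$. It also implies that the circles are pairwise disjoint, that a circle which meets a 3-torus lies in it, and that distinct 3-tori meet only along the circles. For $j\in I_1$ the group $B_j$ acts on $F_j$ by rotations. For $i\in I_3$ the group $B_i$ acts freely on $F_i$ away from the circles. We orient the 3-tori by $\phi_0$, the circles in any $\Gamma$-invariant way, and $W_i$ so that $V_i\oplus W_i$ is positively oriented. Arc length on a circle is denoted by $x$.

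We recall Joyce's resolution data from \cite[Sections 11.2--11.4]{joyce-book}; see also \cite[Sections 1--2]{joyce-qale}. For each $i$ we have a manifold $X_i$ and a proper map $\pi_i:X_i\to W_i/A_i$ which is a diffeomorphism over the regular part. We also have a translation-invariant torsion-free $G_2$-structure $\phi_i$ on $V_i\times X_i$ whose metric is a product. The space $X_i$ is hyperk\"ahler ALE for $i\in I_3$, and is a Quasi-ALE Calabi--Yau threefold for $i\in I_1$. The group $\Gamma$ acts on these data, with $A_i$ acting trivially on $X_i$.

If $F_j\subset F_i$ with $j\in I_1$ and $i\in I_3$, let $E_{ij}$ be the plane $V_i\cap W_j$. Over a narrow cone about $E_{ij}$, and outside a compact set, $X_j$ is equivariantly identified with the quotient of $E_{ij}\times X_i$ by $(A_j\cap\Gamma_i)/A_i$. There $\phi_j-\phi_i$ and its first covariant derivative are $O(r^{-2})$, where $r$ is the radius. For every $i\in I$, the same estimate holds for $\phi_i-\phi_0$ over closed cones which meet the singular set only at the origin.

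Let $r_1$ and $r_3$ be the distances to the union of the circles and to the union of the 3-tori. Fix $R>0$ so that the $5R$-tubes about the circles are embedded, are disjoint, and meet only the 3-tori containing their cores. Then fix $\rho\ll R$ so that the $5\rho$-tubes about the 3-tori are embedded and overlap only where $r_1<R/2$. We cover $\cO$ by
\[
U_1=\{r_1<4R\},\qquad U_3=\{r_1>R,\ r_3<4\rho\},\qquad U_7=\{r_1>R,\ r_3>\rho\}.
\]
The resolution $\pi^t:M\to\cO$ is the identity over $U_7$. Over $U_1$ and $U_3$ it is given by the maps $\mathrm{id}\times t\pi_i$ on $(F_i\times X_i)/B_i$. Scaling lengths in $X_i$ by $t$, we get a torsion-free model $\phi^t_d$ over each $U_d$, with $\phi^t_7=\phi_0$. We need three facts about these models as $t\to0$. Constants $C$ are always independent of $t$.
\begin{itemize}
\item[(J1)] On overlaps, $\phi^t_d-\phi^t_{d'}\to0$ in $C^1$. On compact subsets of the regular part of $\cO$, $\phi^t_d\to\phi_0$ in $C^1$.
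\item[(J2)] For any metrics uniformly equivalent to the models, $M$ has diameter at most $C$, and $\operatorname{dist}(\pi^tp,\pi^tq)\leqslant C\operatorname{dist}(p,q)+Ct$. The preimage of the $\epsilon$-neighborhood of the singular set has volume at most $C(\epsilon+t)^4$.
\item[(J3)] There are torsion-free $G_2$-structures $\tilde\phi^t$ on $M$ with $\tilde\phi^t-\phi^t_d\to0$ in $C^0$ over each $U_d$.
\end{itemize}
The first two follow from the asymptotics by scaling. The third is Joyce's existence theorem \cite[Sections 11.5--11.6]{joyce-book}: he patches the models to a closed $G_2$-structure, and finds $\tilde\phi^t$ within $Ct^{1/2}$ of it in $C^0$. Our proof applies to any family satisfying (J3).

\section{Metrics with flat factors}

We call a $G_2$-structure on a manifold or orbifold \emph{$\delta$-split} if the following holds for each point $p$. The ball of radius $2\delta$ about $p$ lies in an open set isometric to a product $(-2\delta,2\delta)\times Z$, with $p\in\{0\}\times Z$, on which the 3-form is independent of the first coordinate. The metric of Joyce's closed $G_2$-structure need not split exactly, so we patch the models in another way.

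\begin{prop}\label{prop:split}
There are $\delta>0$ and, for small $t$, $G_2$-structures $\varphi_t$ on $M$ with metrics $g_t$ such that:
\begin{itemize}
\item[(a)] $\varphi_t-\phi^t_d\to0$ in $C^1$ over each $U_d$. In particular, $\nabla\varphi_t\to0$ and $\varphi_t-\tilde\phi^t\to0$ uniformly.
\item[(b)] Over $U_1$ we have $g_t=dx^2+h_j$, for $B_j$-invariant metrics $h_j$ on the relevant parts of the $X_j$. Over $\{r_1>2R\}$, the metric $g_t$ is obtained from the flat one by replacing each transverse cone $W_i/A_i$, $i\in I_3$, by $(X_i,h_i)$. Here $h_i$ is $B_i$-invariant, and is the flat metric where $r_3\geqslant2\rho$.
\item[(c)] Both $(M,\varphi_t)$ and $(\cO,\phi_0)$ are $\delta$-split.
\end{itemize}
\end{prop}

\begin{proof}
Choose a $\Gamma$-invariant cutoff function $\chi_1$ on $T^7$ which is supported in $\{r_1<2R\}$, equals $1$ on $\{r_1\leqslant 3R/2\}$, and is independent of $x$. As $\rho\ll R$, we can make it constant on the normal discs of radius $\rho$ to the 3-tori. Let $\chi_3=(1-\chi_1)\beta(r_3)$, where $\beta$ is a cutoff equal to $1$ on $[0,3\rho/2]$ and supported in $[0,2\rho)$. Let $\chi_7=1-\chi_1-\chi_3$. These functions pull back to smooth functions on $M$ with uniformly bounded gradients.

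Let $g^t_d$ be the metric of $\phi^t_d$, and put $g_t=\sum\chi_dg^t_d$ and $\phi'=\sum\chi_d\phi^t_d$. By (J1), $\phi'$ is a $G_2$-structure for small $t$. Let $g'$ be its metric and $A$ the positive $g'$-symmetric endomorphism with $g'(A\cdot,A\cdot)=g_t$. Define $\varphi_t=\phi'(A\cdot,A\cdot,A\cdot)$. Then (a) follows from (J1).

Over $U_1$ all three models and all the $\chi_d$ are independent of $x$, and each $g_d^t$ splits off $dx^2$. Over $\{r_1>2R,\ r_3<4\rho\}$ we have $\chi_1=0$, and the same reasoning applies to the directions in $V_i$. Over $\{r_1>2R,\ r_3>2\rho\}$ we have $\varphi_t=\phi_0$. This proves (b). These three sets form an open cover of $\cO$ which is independent of $t$, so (c) follows from the Lebesgue number lemma and (J2).
\end{proof}

For a $\delta$-split structure, the large eigenvalues of the Dirac operator contribute little to its $\eta$-invariant.

\begin{prop}\label{prop:trace}
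For each $\delta>0$ there is a continuous, rapidly decreasing function $\kappa$ on $[0,\infty)$ with $\kappa(0)=1$, such that the Dirac operator $D$ of any closed $\delta$-split manifold or orbifold satisfies
\[
\eta(D)=\sum_{\lambda\neq0}\sign(\lambda)\,\kappa(|\lambda|).
\]
The sum is over the eigenvalues of $D$, with multiplicity.
\end{prop}

\begin{proof}
Let $f$ be an odd Schwartz function with $\hat f$ supported in $[-\delta,\delta]$. We claim that $\tr f(D)=0$. Take a regular point $p$ and its product neighborhood, with first coordinate $x$. The map $(\mathcal Ru)(x,z)=\partial_x\cdot u(-x,z)$ on spinors anticommutes with $D$. If $u$ is supported in the $\delta$-ball about $p$ and $|y|\leqslant\delta$, then $e^{iyD}u$ is supported in the $2\delta$-ball. Uniqueness for the wave equation gives $\mathcal Re^{iyD}u=e^{-iyD}\mathcal Ru$, and integrating against $\hat f$ gives $\mathcal Rf(D)u=-f(D)\mathcal Ru$. So the smooth kernel of $f(D)$ at $(p,p)$ anticommutes with Clifford multiplication by $\partial_x$. It is therefore traceless, which proves the claim.

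Fix such an $f$, real and with $\int_0^\infty f(v)\,dv/v=1$. The claim applies to $f(v\,\cdot)$ for $0<v\leqslant1$. For $\operatorname{Re}z$ large, the $\eta$-function therefore satisfies
\[
\eta(D)(z)\int_0^\infty f(v)v^{z-1}dv=\int_0^\infty \tr f(vD)\,v^{z-1}dv=\int_1^\infty \tr f(vD)\,v^{z-1}dv.
\]
The last integral is entire in $z$, and the first is holomorphic for $\operatorname{Re}z>-1$. Evaluating at $z=0$ gives the result, with $\kappa(\lambda)=\int_\lambda^\infty f(v)\,dv/v$.
\end{proof}

\section{The odd signature $\eta$-invariant}\label{sec:sign}

On a closed oriented 7-orbifold $Q$, the invariant $\eta(B_Q)$ is the $\eta$-invariant of $*d$ on coexact 3-forms. We first define the terms in \eqref{eq:main}.

Let a finite group $G$ act effectively, by orientation-preserving isometries, on a flat torus $F$ of dimension $n\in\{1,3\}$. Let $E_\lambda$, for $\lambda>0$, be the $\lambda^2$-eigenspace of the Laplacian on coexact $\frac{n-1}2$-forms. For $b\in G$, define $\eta_b(F)$ to be the value at $z=0$ of
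\[
\sum_\lambda\tr(b^*\circ{*d}\,|\,E_\lambda)\,\lambda^{-1-z}.
\]
Let $G$ also act on a compact oriented orbifold $K$ of dimension $2m=7-n$, preserving orientation. Let $H(K)$ be the image of $H^m(K,\partial K)$ in $H^m(K)$. Choose a $G$-invariant endomorphism $J$ of $H(K)$ such that $J^2=(-1)^m$ and $\int a\wedge Ja'$ is an inner product. Put
\[
\sigma(b,K)=\tr(b^*J\,|\,H(K)),\qquad e(F,K)=\frac1{|G|}\sum_{b\in G}\eta_b(F)\,\sigma(b,K).
\]
Up to a constant factor, $\sigma$ is the $G$-signature. Thus it is independent of $J$ and satisfies Novikov additivity \cite[Sections 6--7]{as}. For $X_i$ we use a large compact truncation. If $i\in I_3$, the intersection form is negative definite, so $\sigma(b,X_i)=-\tr(b^*|H^2(X_i))$.

Let $N$ be a closed oriented 6-orbifold. The space $H^3(N)$ has the symplectic form $\omega(a,a')=\int_Na\wedge a'$. If $Z$ has boundary $\pm N$, the image $\Lambda_Z$ of $H^3(Z)$ is Lagrangian. The Maslov index $\tau(\Lambda_1,\Lambda_2,\Lambda_3)$ of three Lagrangians is the signature of the quadratic form
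\[
\omega(a_1,a_2)+\omega(a_2,a_3)+\omega(a_3,a_1)
\]
on $\Lambda_1\oplus\Lambda_2\oplus\Lambda_3$. It vanishes when two of them agree \cite{clm}.

For $i\in I_3$ let $\Delta_i\subset W_i$ be the closed ball of radius $3\rho$. For $j\in I_1$ let $\Delta_j\subset W_j$ be the closed ball of radius $3R$, slightly deformed in a $\Gamma$-equivariant way so that within distance $4\rho$ of each $E_{ij}$ it equals $\{(v,w)\in E_{ij}\times W_i:|v|\leqslant3R\}$. In both cases put $X_i^\circ=(t\pi_i)^{-1}(\Delta_i/A_i)$. Write $M=M_{\rm out}\cup M_{\rm in}$, where
\[
M_{\rm in}=\bigsqcup_{[j]\in I_1/\Gamma}(F_j\times X_j^\circ)/B_j
\]
and $M_{\rm out}$ is the closure of the complement. With $\Sigma_j=\partial X^\circ_j$ we have
\begin{equation}\label{eq:kunneth}
H^3(\partial M_{\rm in})=\bigoplus_{[j]}dx\wedge H^2(\Sigma_j)^{B_j}\ \oplus\ \bigoplus_{[j]}H^3(\Sigma_j)^{B_j}.
\end{equation}
Both summands are Lagrangian. We call the first $\Lambda_0$, and define
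\[
\tau=\tau(\Lambda_{M_{\rm out}},\Lambda_{M_{\rm in}},\Lambda_0).
\]
This is a topological quantity, independent of small $t$. If $H^3(X_j^\circ)\to H^3(\Sigma_j)$ is zero for every $j$, then $\Lambda_{M_{\rm in}}=\Lambda_0$ and $\tau=0$. That map is zero if $X_j$ is ALE, since then $\Sigma_j=S^5/A_j$. It is also zero if $X_j$ is a crepant resolution, since then $H^3(X_j)=0$ \cite[Section 6.4]{joyce-book}.

\begin{prop}\label{prop:sign}
For small $t$ we have $\eta(B_{(M,g_t)})=\eta(B_\cO)+\sum_{[i]\in I/\Gamma}e(F_i,X_i)+\tau$.
\end{prop}

We use the signature theorem of \cite{aps} in its form for orbifolds \cite{farsi}. For a compact oriented 8-orbifold $W$ with a product collar, it states that $\sign(W)+\eta(B_{\partial W})$ is a sum of integrals, over $W$ and its singular strata, of the local Atiyah--Singer fixed point forms. These forms vanish in top degree on a Riemannian product of an orbifold with an interval or a surface. Applied to a cylinder, the theorem also shows that the variation of $\eta(B)$ with the metric is the integral of a local expression. From it we deduce a version of the gluing formulae of \cite{bunke,kl}.

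\begin{prop}\label{prop:replace}
Let $Q=Y\cup Z$ be a closed oriented Riemannian 7-orbifold, where $Z=(F\times K)/G$ has a product metric. Let $K'$ be equivariantly isometric to $K$ near the boundary, and put $Z'=(F\times K')/G$ and $Q'=Y\cup Z'$. Then
\[
\eta(B_Q)-\eta(B_{Q'})=e(F,K)-e(F,K')+\tau(\Lambda_Y,\Lambda_Z,\Lambda_{Z'}),
\]
where the index is taken in $H^3(\partial Z)$. The same holds for a disjoint union of such pieces, with the $e$-terms summed.
\end{prop}

\begin{proof}
We first check the usual product formula (compare \cite{donnelly}): if $\hat K$ is closed, then $\eta(B_{(F\times\hat K)/G})=e(F,\hat K)$. Split the invariant 3-forms into joint eigenspaces of the Laplacians of $F$ and $\hat K$, with eigenvalues $\lambda^2$ and $\mu^2$. Each eigenspace contributes through the signature of $q(\alpha)=\int\alpha\wedge d\alpha$. If $\lambda=0$, then $q$ pairs $F$-degree $p$ with $n-p$, and the signature is zero because $n$ is odd. If $\lambda>0$, then modulo exact forms we may use sums of products $a\wedge\beta$ with $a$ coexact. On these, $q$ is the tensor product of $\pm\int a\wedge da'$ and $\int\beta\wedge\beta'$, so only $\deg a=\frac{n-1}2$ contributes. If also $\mu>0$, the exact $\beta$ give an isotropic subspace of half the dimension. This leaves harmonic $\beta$ of degree $m$. There $*d$ acts as $*_Fd\otimes *_{\hat K}$, which gives the product formula.

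By locality of the variation, $\eta(B_Q)-\eta(B_{Q'})$ is unchanged if we alter both metrics in the same way on $Y$ and on a collar of $N=\partial Z$. So we may assume that they are cylindrical near $N$, while $Z$ and $Z'$ remain twisted products. Let $H$ be a hexagon with a metric which is a product near its sides and corners. Attach $[0,1]\times Y$, $[0,1]\times Z$ and $[0,1]\times Z'$ to $H\times N$ along alternate sides. The resulting 8-orbifold $W$ has boundary
\[
Q\ \sqcup\ -Q'\ \sqcup\ -(F\times(K\cup-K'))/G,
\]
with necks inserted; these do not affect the quantities in question. All the local integrals vanish, so
\[
-\sign(W)=\eta(B_Q)-\eta(B_{Q'})-e(F,K)+e(F,K').
\]
Wall's non-additivity theorem \cite{wall}, whose proof needs only Poincar\'e--Lefschetz duality over $\R$, identifies the left side with $\tau(\Lambda_Y,\Lambda_Z,\Lambda_{Z'})$. (The sign convention can be checked on the operator $*_N\,d/dx$ on an interval with Lagrangian boundary conditions, as in \cite{clm}.)
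\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sign}]
We begin by separating the 3-tori. Fix $j\in I_1$. For each 3-torus $F_i\supset F_j$, the tube $F_i\times\Delta_i$ meets $F_j\times\Delta_j$ in $F_j\times T_{ij}$, where $T_{ij}=\{v\in E_{ij}:|v|\leqslant3R\}\times\Delta_i$. The sets $T_{ij}$ overlap only near the center of $\Delta_j$. Take a thin collar of $\partial\Delta_j$, and attach to its inner boundary disjoint copies of slight thickenings of the $T_{ij}$, as 2-handles. After rounding corners we have a cobordism $C_j$ starting at $\partial\Delta_j$. Let
\[
\Omega_j=C_j\cup-C_j\cup\Delta_j,
\]
a compact 6-manifold with boundary $\partial\Delta_j$. The collar and the disjoint copies of the $T_{ij}$ in the first $C_j$ carry flat metrics, which we extend over $\Omega_j$. We do all of this $\Gamma$-equivariantly.

Replace each $F_j\times\Delta_j\subset T^7$ by $F_j\times\Omega_j$, and divide by $\Gamma$. This gives an orbifold $\cO'$ in which the flat orbifolds $(F_i\times\Delta_i/A_i)/B_i$, for $[i]\in I_3/\Gamma$, are disjointly and isometrically embedded. Replace them by $(F_i\times X_i^\circ)/B_i$, with the metrics $h_i$, and call the resulting orbifold $M'$. By Proposition \ref{prop:split}(b),
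\[
M'=M_{\rm out}\cup M'_{\rm in},\qquad M'_{\rm in}=\bigsqcup_{[j]\in I_1/\Gamma}(F_j\times K_j)/B_j.
\]
Here $K_j$ is obtained from $\Omega_j/A_j$ by replacing $T=(\bigsqcup_iT_{ij})/A_j$ with $\tilde T=(\bigsqcup_iD^2\times X_i^\circ)/A_j$. It agrees with $(X_j^\circ,h_j)$ near the boundary. We now apply Proposition \ref{prop:replace} three times.

For $\cO'$ and $\cO$, the gluing hypersurface is a union of quotients of $S^1\times S^5$, which have $H^3=0$. Cones have no cohomology in positive degrees, so
\begin{equation}\label{eq:one}
\eta(B_{\cO'})-\eta(B_\cO)=\sum_{[j]\in I_1/\Gamma}e(F_j,\Omega_j/A_j).
\end{equation}
For $M'$ and $\cO'$, each component of the hypersurface has $H^3=H^3(F_i)\oplus H^3(S^3)$. The Lagrangians of both fillings contain $H^3(F_i)$, so they are equal. Hence
\begin{equation}\label{eq:two}
\eta(B_{M'})-\eta(B_{\cO'})=\sum_{[i]\in I_3/\Gamma}e(F_i,X_i).
\end{equation}

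To compare $M$ with $M'$, consider the collapsing map $c:K_j\to\Omega_j/A_j$. It has degree one, so $c^*$ is injective. We have $H^3(\tilde T)=0$, and $H^3(K_j,\tilde T)\cong H^3(\Omega_j/A_j,T)$ by excision, so $c^*$ is also surjective in degree 3. As $H^3(S^5/A_j)=0$, it follows that $H^3(K_j)\to H^3(\partial K_j)$ is zero. Therefore $\Lambda_{M'_{\rm in}}=\Lambda_0$, and $c^*$ is an equivariant isometry from $H(\Omega_j/A_j)$ onto $H(K_j)$. Thus
\begin{equation}\label{eq:three}
\eta(B_{(M,g_t)})-\eta(B_{M'})=\sum_{[j]\in I_1/\Gamma}\bigl(e(F_j,X_j)-e(F_j,\Omega_j/A_j)\bigr)+\tau.
\end{equation}
Adding \eqref{eq:one}, \eqref{eq:two} and \eqref{eq:three} completes the proof.
\end{proof}

\section{The spin Dirac $\eta$-invariant}

A $G_2$-structure $\varphi$ has a unit spinor $s$, and the map $(f,a)\mapsto fs+a\cdot s$ identifies $\Omega^0\oplus\Omega^1$ with the real spinors. By the Leibniz rule, the Dirac operator becomes
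\begin{equation}\label{eq:dirac}
D_\varphi(f,a)=\bigl(d^*a,\ df+*(*\varphi\wedge da)\bigr)+T_\varphi(f,a),
\end{equation}
where $T_\varphi$ is a bundle map with $|T_\varphi|\leqslant C|\nabla\varphi|$. Write $D_t=D_{\varphi_t}$. Let $h=1+b_1(\cO)=\dim\ker D_\cO$, and let $2\mu$ be the least absolute value of a non-zero eigenvalue of $D_\cO$. Let $n_+$ and $n_-$ be the numbers of eigenvalues of $D_t$ in $(0,\mu)$ and in $(-\mu,0)$, and set
\[
\eta'(D_t)=\eta(D_t)-n_++n_-.
\]

\begin{prop}\label{prop:dirac}
As $t\to0$, the spectrum of $D_t$ converges with multiplicities to that of $D_\cO$, and $\eta'(D_t)\to\eta(D_\cO)$.
\end{prop}

\begin{proof}
We first establish uniform estimates. Let $s$ be the unit spinor of $\varphi_t$. The Lichnerowicz formula applied to $fs$ gives, for small $t$,
\[
\Bigl|\int_M\tfrac14\mathrm{scal}\,f^2\Bigr|=\bigl|\,\|D_t(fs)\|^2-\|\nabla(fs)\|^2\bigr|\leqslant C\sup|\nabla s|\,\bigl(\|df\|^2+\|f\|^2\bigr).
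\]
Here $\sup|\nabla s|\to0$ by Proposition \ref{prop:split}(a). Take $f=|u|$ for a spinor $u$. Kato's inequality and the Lichnerowicz formula for $u$ then give
\begin{equation}\label{eq:garding}
\|\nabla u\|^2\leqslant2\|D_tu\|^2+\|u\|^2.
\end{equation}

The metrics of $\tilde\phi^t$ are Ricci-flat, their diameters are bounded, and their volumes are bounded above and below. Such metrics satisfy a uniform Sobolev inequality, and a uniform bound $\tr e^{-y\Delta}\leqslant Cy^{-7/2}$ on functions for $0<y\leqslant1$; see \cite{berard}. Both properties pass to the uniformly equivalent metrics $g_t$, the second by the min-max principle. With \eqref{eq:garding}, the first gives
\begin{equation}\label{eq:sobolev}
\|u\|_{L^{14/5}}\leqslant C(\|D_tu\|+\|u\|).
\end{equation}
The second combines with \eqref{eq:garding} and the domination inequality $\tr e^{-y\nabla^*\nabla}\leqslant8\tr e^{-y\Delta}$, also found in \cite{berard}. The result is that $D_t$ has at most $C(1+L)^7$ eigenvalues in $[-L,L]$, for all $L\geqslant0$.

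We turn to convergence. On compact subsets of the regular part of $\cO$, the coefficients of $D_t$ converge uniformly to those of $D_\cO$. The singular set has codimension at least four, so smooth spinors supported in the regular part are dense in $W^{1,2}(\cO)$. Suppose $\lambda$ is an eigenvalue of $D_\cO$ of multiplicity $k$, and let $\epsilon>0$. Then there is a $k$-dimensional space of such spinors on which $\|(D_t-\lambda)u\|\leqslant\epsilon\|u\|$ for small $t$. So $D_t$ has at least $k$ eigenvalues within $\epsilon$ of $\lambda$.

Conversely, take a sequence $t\to0$ and $k$ orthonormal eigenspinors of each $D_t$, with eigenvalues tending to some $\lambda$. By \eqref{eq:garding} and Rellich's theorem, a subsequence converges in $L^2$ on compact subsets of the regular part. By \eqref{eq:sobolev}, (J2) and H\"older's inequality, the integral of $|u|^2$ over the preimage of the $\epsilon$-neighborhood of the singular set is at most $C(\epsilon+t)^{8/7}$. The limits are therefore orthonormal. They solve $D_\cO u=\lambda u$ weakly on the regular part, and hence on $\cO$ by the density statement. So $\lambda$ has multiplicity at least $k$, and the spectra converge.

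In particular, for small $t$ exactly $h$ eigenvalues of $D_t$ lie in $[-\mu,\mu]$, and they tend to zero. Proposition \ref{prop:trace} gives
\[
\eta'(D_t)=\sum_{|\lambda|>\mu}\sign(\lambda)\kappa(|\lambda|)+\sum_{0<|\lambda|<\mu}\sign(\lambda)\bigl(\kappa(|\lambda|)-1\bigr),
\]
with $\kappa$ independent of $t$. The second sum tends to zero. The tails of the first are uniformly small, by our bound on the number of eigenvalues. It thus converges to the corresponding sum for $D_\cO$, which is $\eta(D_\cO)$ by Proposition \ref{prop:trace}.
\end{proof}

\section{Passing to the torsion-free $G_2$-structure}

For a $G_2$-structure $\varphi$ on $M$, let $\mathrm{MQ}(\varphi)$ be the integral of the Mathai--Quillen current pulled back by the unit spinor. By \cite[Theorem 1.2]{cgn}, the number
\[
\Theta(\varphi)=2\,\mathrm{MQ}(\varphi)+3\eta(B_\varphi)-24\bigl(\eta(D_\varphi)+\dim\ker D_\varphi\bigr)
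\]
is an integer which reduces to $\nu(M,\varphi)$. The term $\mathrm{MQ}$ vanishes for torsion-free structures \cite[Lemma 1.3]{cgn}. It also vanishes for $\delta$-split structures \cite[Proposition 6.1]{scaduto}, because the integrand has zero contraction with the flat direction.

Along a smooth path of $G_2$-structures, $\mathrm{MQ}$ and $\eta(B)$ are continuous. So is $\eta(D)+\dim\ker D-2\,\mathrm{sf}$, where the spectral flow $\mathrm{sf}$ is the net number of eigenvalues which have passed from negative to non-negative values. Since $\Theta$ is an integer, a path from $\varphi$ to $\varphi'$ satisfies
\begin{equation}\label{eq:sf}
\Theta(\varphi')-\Theta(\varphi)=-48\,\mathrm{sf}.
\end{equation}

\begin{prop}\label{prop:flow}
For small $t$ we have $\bar\nu(M,\tilde\phi^t)=3\eta(B_{(M,g_t)})-24\eta'(D_t)$.
\end{prop}

\begin{proof}
Let $\tilde g$ be the metric of $\tilde\phi^t$, and let $\Psi=*_{\tilde g}\tilde\phi^t$. For a metric $g$ which is $C^0$-close to $\tilde g$, define an operator on $\Omega^0\oplus\Omega^1$ by
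\[
P_g(f,a)=\bigl(d^{*_g}a,\ df+*_g(\Psi\wedge da)\bigr).
\]
By \eqref{eq:dirac}, $P_{\tilde g}$ is the Dirac operator of $\tilde\phi^t$, and so $P_g$ is elliptic. Because $d\Psi=0$, the operator $P_g$ is self-adjoint with respect to $g$, and $*_g(\Psi\wedge da)$ is coexact. Hence
\[
\|P_g(f,a)\|_g^2=\|d^{*_g}a\|_g^2+\|df\|_g^2+\|\Psi\wedge da\|_g^2.
\]
As $\tilde g$ is Ricci-flat, $P_{\tilde g}^2=\nabla^*\nabla$ is the Hodge Laplacian, and so $\|\Psi\wedge da\|_{\tilde g}=\|da\|_{\tilde g}$ for all $a$. It follows that $\|da\|_g\leqslant2\|P_g(f,a)\|_g$. In particular, $\ker P_g$ consists of the $g$-harmonic pairs, and has dimension $1+b_1(M)$ for every such $g$.

Put $P=P_{g_t}$. By \eqref{eq:dirac} and Proposition \ref{prop:split}(a), there are numbers $\epsilon_t\to0$ with
\[
\|(D_t-P)u\|\leqslant\epsilon_t(\|Pu\|+\|u\|).
\]
Let $P^r=(1-r)P+rD_t$ for $r\in[0,1]$. Write $m_1\leqslant m_2\leqslant\cdots$ for the absolute values of the eigenvalues of an operator. The min-max principle gives
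\[
|m_k(P^r)-m_k(P)|\leqslant\epsilon_t(m_k(P)+1).
\]
Together with Proposition \ref{prop:dirac}, which describes the case $r=1$, this shows that $m_h(P^r)\to0$ and $m_{h+1}(P^r)\to2\mu$ uniformly in $r$. Thus $1+b_1(M)\leqslant h$. The opposite inequality holds because $\pi^t$ has degree one, so $\dim\ker P=h$. For small $t$, no $P^r$ has $\pm\mu$ as an eigenvalue. The $h$ eigenvalues in $(-\mu,\mu)$ all start at zero, so the spectral flow of the path $P^r$ is $-n_-$.

Now consider the $G_2$-structures $\varphi(v)=(1-v)\tilde\phi^t+v\varphi_t$, with metrics $g(v)$, and the square of operators
\[
(1-r)P_{g(v)}+rD_{\varphi(v)},\qquad (r,v)\in[0,1]^2.
\]
They are elliptic, since their symbols are close to that of $P_{\tilde g}$. Each is self-adjoint with respect to $g(v)$, and we identify the inner products by bundle isometries. The family is constant on the side $v=0$. It has no spectral flow on the side $r=0$, where the kernel has constant dimension. So the spectral flow of $D_{\varphi(v)}$ equals that of $P^r$, namely $-n_-$. By \eqref{eq:sf},
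\[
\bar\nu(M,\tilde\phi^t)-24h=\Theta(\tilde\phi^t)=\Theta(\varphi_t)-48n_-.
\]
Finally, substitute $\mathrm{MQ}(\varphi_t)=0$ and $\eta(D_t)+\dim\ker D_t=\eta'(D_t)+h-2n_-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:sign}, \ref{prop:dirac} and \ref{prop:flow}, the integer $\bar\nu(M,\tilde\phi^t)$ converges to the right side of \eqref{eq:main} as $t\to0$. It therefore equals the right side for all small $t$.
\end{proof}

\section{Computations}

\subsection{Formulae for flat tori}

The invariants $\eta(B_\cO)$ and $\eta(D_\cO)$ are the averages over $\Gamma$ of the equivariant invariants $\eta_\gamma$ of $T^7$. Put $\ct(u)=\cot\pi u$ for $u\notin\Z$, and $\ct(u)=0$ otherwise. The regularized value of $\sum_{n\neq0}\sign(n)e^{2\pi inu}$ is $i\ct(u)$. So a rotation $b$ of a circle through a fraction $u$ of its length has $\eta_b=-\ct(u)$.

Let $\gamma(y)=Ly+v$ act on $T^3$ or $T^7$, and suppose the fixed space of $L$ is a line. Let $k$ generate the $L$-invariant part of the dual lattice, and put $u=\langle k,v\rangle$. The cross product with $k/|k|$ makes $k^\perp$ a complex vector space. Write $e^{i\theta}$, or $e^{i\theta_1},e^{i\theta_2},e^{i\theta_3}$, for the eigenvalues of $L$ on it. Only the Fourier modes $nk$ contribute to the traces, and summing over them as in \cite[Section 7]{scaduto} gives
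\begin{equation}\label{eq:flat}
\begin{gathered}
\eta_\gamma(T^3)=-2\ct(u)\sin\theta,\\
\eta_\gamma(D_{T^7})=-2\ct(u)\sum_{l=1}^3\sin\theta_l,\qquad
\eta_\gamma(B_{T^7})=-2\ct(u)\sum_{l=1}^3\sin2\theta_l.
\end{gathered}
\end{equation}
If the fixed space is larger, the angles for each invariant mode are $0$, or $(0,\theta,-\theta)$, and these invariants vanish.

\subsection{Linear parts of order two}

\begin{corollary}\label{cor:two}
In Theorem \ref{thm:main}, suppose the linear part of every element of $\Gamma$ has order at most two. Then $\bar\nu(M,\tilde\phi^t)=0$.
\end{corollary}

\begin{proof}
By \eqref{eq:flat}, the orbifold terms vanish, and so do the $e(F_i,X_i)$ with $i\in I_3$. A subgroup of $SU(3)$ of exponent two has order at most four. So for $j\in I_1$ we have $A_j\cong(\Z/2)^2$, and $B_j$ acts trivially on $W_j/A_j$, hence on $X_j$. Then $\sigma(b,X_j)=\tr J=0$.

It remains to show $\tau=0$. Let $\iota$ be the involution of \eqref{eq:kunneth} which is $-1$ on the first summand and $+1$ on the second. It reverses $\omega$ and preserves $\Lambda_0$ and $\Lambda_{M_{\rm in}}$. We show that it also preserves $\Lambda_{M_{\rm out}}$, which forces $\tau=-\tau$.

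Let $S$ be the disjoint union of the $F_i/B_i$, for $[i]\in I_3/\Gamma$, with the open $3R$-tubes about the circles removed. Then $M_{\rm out}$ contains a flat bundle over $S$ with Eguchi--Hanson fibers $X_i^\circ$. Let $\mathcal H\to S$ be the flat line bundle with fibers $H^2(X_i)$. Restriction gives a map
\[
H^3(\partial M_{\rm in})\to H^1(\partial S;\mathcal H).
\]
It is surjective because $H^2(X_i)$ is represented by compactly supported forms. It is injective because, by excision, its kernel is pulled back from quotients of $S^1\times S^5$. It carries $\Lambda_{M_{\rm out}}$ into the image of $H^1(S;\mathcal H)$. Both subspaces have half the total dimension, so they are identified.

The class of $\phi_i$ has a non-zero $B_i$-invariant component in $V_i^*\otimes H^2(X_i)$. This identifies the representation $H^2(X_i)$ with a line $\ell_i\subset V_i$. Each circle $F_j\subset F_i$ is the axis of the half-turn generating $A_j/A_i\subset B_i$. If $F_j$ is not parallel to $\ell_i$, this half-turn acts on $\ell_i$ by $-1$. In that case the tube about $F_j$ and its boundary have no cohomology with coefficients in $\mathcal H$, and we may put the tube back into $S$.

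If any circles remain in $F_i$, they are parallel to $\ell_i$. Translation along $\ell_i$ is then a circle action on the complement of their tubes, and cohomology is computed by invariant forms $a+dx\wedge a'$, where $a$ and $a'$ do not involve $dx$. The chain map $a+dx\wedge a'\mapsto a-dx\wedge a'$ commutes with $B_i$ and induces $\iota$ on the boundary. So $\iota$ preserves the image of $H^1(S;\mathcal H)$.
\end{proof}

\subsection{Joyce's original examples}

The next corollary covers Hypotheses 1.1 and 2.1 of \cite{scaduto}.

\begin{corollary}\label{cor:lift}
In Theorem \ref{thm:main}, suppose the $F_i$ are pairwise disjoint. Suppose also that each $F_i$ has an orientation-reversing isometry $\varrho$ such that $\varrho\times\mathrm{id}$ normalizes the action of $B_i$ on $F_i\times W_i/A_i$. Then
\[
\bar\nu(M,\tilde\phi^t)=3\eta(B_\cO)-24\eta(D_\cO).
\]
\end{corollary}

\begin{proof}
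All the $X_i$ are ALE, so $\tau=0$. The elements $b$ and $b'=\varrho b\varrho^{-1}$ act in the same way on $W_i/A_i$, and hence on $X_i$. Since $\eta_{b'}(F_i)=-\eta_b(F_i)$, we get $e(F_i,X_i)=0$.
\end{proof}

We use the descriptions of the examples of \cite{joyce-g2} given in \cite[Section 7]{scaduto}. Examples 1--6 have $\bar\nu=0$ by Corollary \ref{cor:two}. Corollary \ref{cor:lift} applies to the others. In Examples 15--18, negation on $T^7$ commutes with $\Gamma$. It reverses orientation and preserves the 4-form $*\phi_0$, so by \eqref{eq:dirac} both orbifold spectra are symmetric. For Examples 7--14, the formulae \eqref{eq:flat} show that the orbifold $\eta$-invariants listed in \cite[Section 7.4]{scaduto} hold as real numbers. We obtain the following table, valid for all choices of resolution.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|ccccccc}
\text{Example} & \text{1--6} & 7 & 8 & \text{9--12} & 13 & 14 & \text{15--18}\\ \hline
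\eta(B_\cO) & 0 & 1 & -1 & 0 & -1 & 1/3 & 0\\
\eta(D_\cO) & 0 & -1 & -1 & -1 & -1 & -1/3 & 0\\ \hline
\bar\nu & 0 & 27 & 21 & 24 & 21 & 9 & 0
\end{array}
\]
In particular, the holonomy $G_2$ examples for which \cite{scaduto} determines $\nu$ only modulo $24$ all have $\nu\equiv24$ modulo $48$.

\subsection{Examples with non-zero corrections}

Let $\zeta=e^{2\pi i/3}$ and $E=\C/\Z[\zeta]$. On $\C^3\times\R$ we use the $G_2$-structure
\[
\phi_0=\tfrac i2\sum_l dz_l\wedge d\bar z_l\wedge dx+\operatorname{Im}(dz_1\wedge dz_2\wedge dz_3).
\]

\noindent\emph{An example with holonomy $G_2$.} Let $T^7=\C/\Z[i]\times E\times E\times\R/\Z$, and let $\Gamma\cong S_3\times\Z/2$ be generated by
\begin{align*}
\alpha(z_1,z_2,z_3,x)&=(z_1,\bar\zeta z_2,\zeta z_3,x+\tfrac13),\\
\beta(z_1,z_2,z_3,x)&=(\tfrac12-\bar z_1,-\bar z_2,-\bar z_3,-x),\\
\gamma(z_1,z_2,z_3,x)&=(-z_1,-z_2,z_3,x).
\end{align*}
The non-trivial elements with fixed points are $\gamma$ and the three $\beta\alpha^j$. Their fixed sets are disjoint, since the product of any two of them acts freely.

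The involution $\beta$ fixes four 3-tori, which $\gamma$ exchanges in pairs. The involution $\gamma$ fixes sixteen. The twelve with $z_2\neq0$ form two free orbits of $S_3$, and the four with $z_2=0$ form two orbits with stabilizer $\langle\alpha\rangle$. So the singular set has four components modelled on $T^3\times\C^2/{\pm1}$, and two modelled on $(T^3\times\C^2/{\pm1})/\langle\alpha\rangle$. We resolve each with an Eguchi--Hanson space. For the last two we use the blow-up in the coordinates $z_1,z_2$. The map $\alpha$ lifts to it isometrically and acts trivially on $H^2$.

The group $\Gamma$ is generated by elements with fixed points. By \cite{armstrong}, $\pi_1(M)$ is then a quotient of the $\Gamma$-coinvariants of the lattice, which are finite because $\Gamma$ fixes no non-zero vector. Hence $M$ has holonomy $G_2$ \cite[Section 10.2]{joyce-book}.

Only $\gamma\alpha^{\pm1}$ contribute to the orbifold terms. For $\gamma\alpha$ we have $u=1/3$ and angles $(\pi,\pi/3,2\pi/3)$. By \eqref{eq:flat}, $\eta(B_\cO)=0$ and $\eta(D_\cO)=-1/3$. On each of the two twisted strata, $\eta_{\alpha^{\pm1}}(F_i)=-1$ and $\sigma(\alpha^{\pm1},X_i)=-1$, so $e(F_i,X_i)=2/3$. Therefore
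\[
\bar\nu=8+2+2=12.
\]
Here $\nu\equiv36$, while the right side of \eqref{eq:scaduto} is $32$.

\medskip

\noindent\emph{Dependence on the resolution.} Let $T^7=E^3\times\R/\Z$, and let $\Gamma\cong(\Z/3)^2$ be generated by
\[
\alpha(z,x)=(\zeta z,x+\tfrac13),\qquad\gamma(z_1,z_2,z_3,x)=(z_2,z_3,z_1,x).
\]
Then $b_1(\cO)=1$, so the resolutions do not have full holonomy. Only $\alpha^{\pm1}$ contribute to the orbifold terms, giving $\eta(B_\cO)=2/3$ and $\eta(D_\cO)=-2/3$.

There is a single stratum $F=\{z_1=z_2=z_3\}$, with monodromy group $\langle\alpha\rangle$ and $\eta_{\alpha^{\pm1}}(F)=-1$. Its normal cone is $\C^2/(\Z/3)=\{pq=w^3\}$, on which $\alpha$ acts by $(p,q,w)\mapsto(p,q,\zeta^2w)$. For any equivariant ALE space $X$, Theorem \ref{thm:main} gives
\[
\bar\nu=18+2\tr(\alpha^*|H^2(X)).
\]
There are two equivariant choices among the three-center Gibbons--Hawking spaces. Placing the centers on the axis of rotation gives the minimal resolution, where the trace is $2$. Placing them at the vertices of an equilateral triangle around the axis gives the smoothing $\{pq=w^3-1\}$, where the trace is $-1$. The two resolutions of $\cO$ thus have $\bar\nu=22$ and $\bar\nu=16$. Neither value is divisible by $3$, in contrast with all the examples of \cite{joyce-g2}. Values prime to $3$ were first found, for extra-twisted connected sums, in \cite{gnz}.

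\end{document}
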